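\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline\lambda}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sfP}{\mathsf P}

\title{Products of conjugacy classes in $\GL_n\F_q$ and $\Un_n\F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

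\begin{document}
\maketitle

\begin{abstract}
In 2004, Crawley-Boevey determined when the identity is a product of complex matrices from prescribed conjugacy class closures.
We solve the same problem in the finite general linear and unitary groups, for every $n$, every $q$, and any number of factors.
A factorization exists in the finite group if and only if one exists over the algebraic closure, and this is decided by a root system.
In particular, we determine which semisimple elements lie in any given product of semisimple conjugacy classes.
The proof evaluates the Frobenius character sum as a product over roots and estimates it $p$-adically, where $p$ is the characteristic.
This also gives a congruence modulo $q$ for the number of factorizations.
We end with examples marking the limits of the theorem and with open problems.
\end{abstract}

\section{Introduction}

Given conjugacy classes $C_1,\dots,C_k$ of a group, can the identity be factored as $A_1\cdots A_k$ with $A_i\in C_i$?
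For the symmetric group, this question goes back to Hurwitz's work on branched covers.
It has a clean answer when one class consists of $n$-cycles.

\begin{theorem}[Edmonds--Kulkarni--Stong \cite{EKS}]\label{eks}
An $n$-cycle is a product of permutations of cycle types $\mu^1,\dots,\mu^k\vdash n$ if and only if $\sum_i(n-\ell(\mu^i))-(n-1)$ is even and nonnegative.
\end{theorem}

For matrices, the question is a form of the Deligne--Simpson problem \cite{Simpson,Kostov}.
Let $K$ be an algebraically closed field, and let $C_1,\dots,C_k$ be conjugacy classes of $\GL_nK$, with Zariski closures $\overline C_1,\dots,\overline C_k$.
A semisimple class is its own closure.
A \emph{slot} is a triple $a=(i,x,j)$ such that the matrices in $C_i$ have a Jordan block with eigenvalue $x$ and size at least $j\geq1$.
Let $\alpha_a$ be the number of such blocks, and put $\xi_a=x$.
Write $I$ for the set of slots and $I_i$ for the slots with first entry $i$.
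The vector $\alpha$ lies in the lattice
\[
\Gamma=\Big\{\beta\in\Z^I:\ \sum_{a\in I_i}\beta_a\text{ does not depend on }i\Big\}.
\]
The common value of these sums is the \emph{rank} $|\beta|$.
Define
\begin{equation}
(\beta,\gamma)=\sum_{a\in I}\beta_a\gamma_a-(k-2)|\beta||\gamma|,\qquad
T(\beta)=\tfrac12(\beta,\beta),\qquad
\xi^\beta=\prod_{a\in I}\xi_a^{\beta_a}.
\end{equation}
This makes $\Gamma$ the root lattice of a star-shaped graph, whose roots are described in Section~\ref{roots}.
Call a root $\beta$ \emph{admissible} if $|\beta|>0$ and $\xi^\beta=1$.

\begin{theorem}[Crawley-Boevey \cite{CB}]\label{cb}
Let $K=\CC$.
There exist $A_i\in\overline C_i$ with $A_1\cdots A_k=1$ if and only if $\alpha$ is a sum of admissible roots.
\end{theorem}

The variant that asks for irreducible complex solutions was settled recently by Crawley-Boevey--Hubery and by Shu; see \cite{CBH}.

Over a finite field, the known results cover special families of classes.
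Gow \cite{Gow} showed that, in a finite simple group of Lie type, a product of two regular semisimple classes contains every nonidentity semisimple element.
Lev \cite{Lev} treated cyclic classes, Orevkov \cite{Orevkov} treated dimension three, and Strambach--V\"olklein \cite{SV} studied rigid tuples.
Rodgers--Saxl \cite{RS} and Larsen--Tiep \cite{LT} proved covering theorems for sufficiently large classes, although a product of two very large classes can still miss many elements \cite{Sheinfeld}.
Hausel--Letellier--Rodriguez-Villegas \cite{HLRV1,HLRV2} and Letellier \cite{Letellier} counted solutions when the eigenvalues are generic.
Scognamiglio \cite{Scog} removed the genericity assumption for classes that are diagonalizable over $\F_q$.
To our knowledge, no general existence criterion was available, even for three semisimple classes.
Point-counting estimates do not supply one, since they require $q$ to be large and the variety of solutions may be reducible.

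From now on, $q$ is a power of a prime $p$ and $K=\overline{\F}_q$.
Fix $\eps\in\{1,-1\}$ and put $Q=\eps q$.
Let $F:\GL_nK\to\GL_nK$ raise all entries to the $q^{\text{th}}$ power and then, if $\eps=-1$, take the inverse transpose.
The group $G_n(Q)$ of fixed points is $\GL_n\F_q$ if $\eps=1$ and the unitary group $\Un_n\F_q$ if $\eps=-1$.
Each conjugacy class $C$ of $G_n(Q)$ is the set of fixed points in a unique class of $\GL_nK$.
We write $\overline C$ and $\dim C$ for the closure and dimension of the latter.
Our first main result answers the existence question.

\begin{theorem}\label{main}
For all $n,k\geq1$, all prime powers $q$, and all conjugacy classes $C_1,\dots,C_k$ of $G_n(Q)$, the following are equivalent.
\begin{enumerate}
\item[(a)] There exist $A_i\in\overline C_i\cap G_n(Q)$ with $A_1\cdots A_k=1$.
\item[(b)] There exist $A_i\in\overline C_i$ with $A_1\cdots A_k=1$.
\item[(c)] The vector $\alpha$ is a sum of admissible roots.
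\end{enumerate}
In particular, if the classes are semisimple, then $1\in C_1\cdots C_k$ if and only if (c) holds.
\end{theorem}

Condition (c) is a finite check.
Semisimple classes of determinant $1$ do not split in the special linear or special unitary group, so the last statement applies to those groups too.

Two consequences can be stated without roots.
Let $\supp C$ denote the codimension of the largest eigenspace, over $K$, of an element of $C$.

\begin{corollary}\label{twon}
Let $C_1,\dots,C_k$ be semisimple classes of $G_n(Q)$ with $\sum_i\supp C_i\geq2n$.
Then $C_1\cdots C_k$ contains every semisimple element of $G_n(Q)$ of determinant $\prod_i\det C_i$.
\end{corollary}

The bound cannot be lowered to $2n-1$; see Example~\ref{sharp}.
Next, recall that an element of $\GL_n\F_q$ is \emph{regular elliptic} if its characteristic polynomial is irreducible.
In factorization problems, these elements play the part of the $n$-cycles \cite{LM,Gordon}.

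\begin{corollary}\label{elliptic}
Let $n\geq2$, let $c\in G_n(Q)$ have $n$ distinct eigenvalues, and let $C_1,\dots,C_k$ be semisimple classes of $G_n(Q)$.
Then $c\in C_1\cdots C_k$ provided that
\begin{equation}\label{simpson}
\prod_i\det C_i=\det c,\qquad \sum_i\supp C_i\geq n,\qquad \sum_i\dim C_i\geq n^2+n-2.
\end{equation}
These conditions are also necessary if $c\in\GL_n\F_q$ is regular elliptic and the dimensions of the primary components of $C_1,\dots,C_k$ over $\F_q$ have greatest common divisor $1$.
\end{corollary}

Compare this with Theorem~\ref{eks}.
The determinant takes the place of parity, and two inequalities take the place of one.

Our second main result concerns the number
\[
N(C_1,\dots,C_k)=\#\{(A_1,\dots,A_k)\in C_1\times\dots\times C_k: A_1\cdots A_k=1\}.
\]
Call an admissible root $\beta$ \emph{tight} if $T(\beta)<\sum_jT(\beta_j)$ whenever $\beta$ is a sum of two or more admissible roots $\beta_j$.
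Let $\Z_p$ denote the $p$-adic integers.

\begin{theorem}\label{congruence}
Let $C_1,\dots,C_k$ be semisimple classes of $G_n(Q)$.
If $\alpha$ is a tight admissible root, then
\[
\frac{N(C_1,\dots,C_k)}{\#G_n(Q)}\equiv\pm1\pmod{q\Z_p}.
\]
The hypothesis holds whenever $\prod_i\det C_i=1$ and $\sum_i\supp C_i>2n$.
\end{theorem}

\begin{remark}
Like Theorem~\ref{cb}, Theorem~\ref{main} concerns closures and does not ask for irreducibility.
We do not settle the versions with exact nonsemisimple classes or with absolutely irreducible solutions.
In both versions the equivalence of (a) and (b) is false, as Section~\ref{limits} shows.
\end{remark}

Our starting point is the method of Gordon \cite{Gordon}.
He reduces Green's character formula, on regular semisimple elements, to a symmetric group character times sums over eigenvalues.
He then inserts this into the Frobenius formula and evaluates the resulting sums of roots of unity.
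We carry out these steps for arbitrary class closures, and the outcome is the following product formula.
Here $F$ acts on slots by $(i,x,j)\mapsto(i,x^Q,j)$, and $z^\beta=\prod_az_a^{\beta_a}$ for indeterminates $z_a$.
The weighted count of factorizations $N_\beta(Q)$ is defined in Section~\ref{weights}.

\begin{theorem}\label{tool}
For a suitable choice of signs,
\begin{equation}\label{product}
\sum_{\beta}\pm\, q^{T(\beta)}\frac{N_\beta(Q)}{\#G_{|\beta|}(Q)}\,z^\beta
=\prod_{O}\Psi_O\Big(\prod_{\gamma\in O}q^{T(\gamma)}z^\gamma\Big).
\end{equation}
The sum is over the $F$-fixed $\beta\in\Gamma$ with nonnegative coordinates, the product is over the $F$-orbits $O$ of admissible roots, and each $\Psi_O(y)$ is a power series in $1\pm y+qy\,\Z_p[[y]]$.
\end{theorem}

When the classes are diagonalizable over $\F_q$, the identity behind \eqref{product} is Scognamiglio's \cite{Scog}.
When they are also generic, Theorems~\ref{main} and \ref{congruence} can be read off from the formulas of \cite{HLRV1,HLRV2}, which are an input to our proof.
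The idea of showing that a Frobenius sum is nonzero by reducing it modulo $p$ is Gow's \cite{Gow}.

Section~\ref{prelim} collects background, and Section~\ref{chars} develops the character theory.
The results above are proved in Section~\ref{proofs}.
Section~\ref{further} contains examples and open problems.

\section{Preliminaries}\label{prelim}

\subsection{The Frobenius formula}

We use the Frobenius formula with weights.
It follows from the convolution identity $\chi*\chi'=\delta_{\chi,\chi'}(\#G/\chi(1))\chi$ for irreducible characters.

\begin{theorem}[Frobenius]\label{frob}
Let $G$ be a finite group, and let $u_i=\sum_\chi c_i(\chi)\chi$ for $1\leq i\leq k$ be class functions, expanded in irreducible characters.
Then
\[
\frac1{\#G}\sum_{A_1\cdots A_k=1}\ \prod_iu_i(A_i)=\sum_\chi\Big(\frac{\#G}{\chi(1)}\Big)^{k-2}\prod_ic_i(\chi).
\]
\end{theorem}

The formula remains true if some of the basis elements $\chi$ are replaced by $-\chi$.

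\subsection{Partitions and symmetric functions}

Our reference is Macdonald \cite{Mac}.
We write $\lambda'$ for the conjugate of a partition $\lambda$, write $\leq$ for dominance order, and put $b(\lambda)=\sum_j\binom{\lambda'_j}2$.
The elementary, power sum, Schur, and Hall--Littlewood functions are $\sfe_m$, $\sfp_j$, $\sfs_\lambda$, and $\sfP_\lambda(X;t)$.
We will use the identities
\begin{equation}\label{cauchy}
\sum_{m\geq0}(-z)^m\sfe_m=\exp\Big(-\sum_{j\geq1}\frac{z^j\sfp_j}j\Big),\qquad
\sum_\lambda\sfs_\lambda(X)\sfs_\lambda(Y)=\exp\sum_{j\geq1}\frac{\sfp_j(X)\sfp_j(Y)}j.
\end{equation}
Let $H_\lambda(t)=t^{-b(\lambda)}\prod_h(1-t^h)$, where $h$ runs over the hook lengths of $\lambda$.
The substitution $\sfp_j\mapsto1/(1-t^j)$ sends $\sfs_\lambda$ to $1/H_\lambda(t)$.
For a square matrix $B$, let $\tilde\sfs_\lambda(B;t)$ be the image of $\sfs_\lambda$ under $\sfp_j\mapsto\tr(B^j)/(1-t^j)$.

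\begin{lemma}\label{triangular}
We have $\sfe_{\lambda'}=\sum_{\mu\leq\lambda}a_{\lambda\mu}(t)\sfP_\mu(X;t)$, where $a_{\lambda\lambda}=1$ and each $a_{\lambda\mu}$ with $\mu\leq\lambda$ is a nonzero polynomial with nonnegative integer coefficients.
\end{lemma}

\begin{proof}
Expanding through Schur functions gives $a_{\lambda\mu}(t)=\sum_{\mu\leq\nu\leq\lambda}K_{\nu'\lambda'}K_{\nu\mu}(t)$.
For $\mu\leq\nu$, the Kostka--Foulkes polynomial $K_{\nu\mu}(t)$ is monic with nonnegative integer coefficients, and $K_{\nu\nu}(t)=1$ \cite[III.6]{Mac}.
\end{proof}

\subsection{Finite fields and conjugacy classes}

On $K^\times$, the map $F$ is $x\mapsto x^Q$.
The fixed group $M_m$ of $F^m$ is cyclic, with
\begin{equation}\label{order}
\#M_m=-\eps^m(1-Q^m).
\end{equation}
The norm $M_{jm}\to M_m$, given by $x\mapsto\prod_{l=0}^{j-1}F^{lm}(x)$, is surjective.
Composition with the norm therefore embeds the character group $\widehat M_m$ in $\widehat M_{jm}$.
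In the direct limit $\widehat M$, the fixed group of $F^m$ is $\widehat M_m$.
Let $\Phi$ and $\Theta$ be the sets of $F$-orbits in $K^\times$ and $\widehat M$, and write $d(\cdot)$ for the size of an orbit.

A class of $\GL_nK$ is determined by the partitions $\lambda(x)$ that list its Jordan block sizes at each $x\in K^\times$.
By Lang's theorem, it meets $G_n(Q)$ exactly when $\lambda(x)$ depends only on the orbit $f\in\Phi$ of $x$.
In that case the intersection is one class of $G_n(Q)$.
The closure of a class consists of the classes with $\mu(x)\leq\lambda(x)$ for all $x$.
Equivalently, $A\in\GL_nK$ lies in the closure if and only if
\begin{equation}\label{closure}
\dim\ker(A-x)^j\geq\lambda(x)'_1+\dots+\lambda(x)'_j\qquad\text{for all $x$ and $j$.}
\end{equation}

\subsection{Roots}\label{roots}

Let $v_a$, $a\in I$, be the standard basis of $\Z^I$.
Number the slots of each $I_i$ as $a_{i,1},a_{i,2},\dots$, and define the \emph{simple roots}
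\[
\eta_0=\sum_iv_{a_{i,1}},\qquad \eta_{i,j}=v_{a_{i,j+1}}-v_{a_{i,j}}.
\]
They form a basis of $\Gamma$, since
\begin{equation}\label{coordinates}
\beta=|\beta|\eta_0+\sum_{i,j}\Big(\sum_{l>j}\beta_{a_{i,l}}\Big)\eta_{i,j}.
\end{equation}
Their Gram matrix is the Cartan matrix of a star with center $\eta_0$.
In particular, $T$ takes integer values.
The words \emph{positive}, \emph{height}, and \emph{support} refer to this basis.

Let $W$ be the group generated by the reflections in the simple roots.
The \emph{real roots} are the $W$-images of simple roots.
The \emph{fundamental set} consists of the positive $\beta\in\Gamma$ with connected support such that $(\beta,\eta)\leq0$ for every simple $\eta$.
The \emph{imaginary roots} are the $W$-images of its members, together with their negatives.
We use the following facts from \cite[Ch.~5]{Kac}.
\begin{enumerate}
\item[(R1)] Every root is positive or negative and has connected support.
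\item[(R2)] A root $\beta$ is imaginary if and only if $(\beta,\beta)\leq0$, and $W$ preserves the set of positive imaginary roots.
\item[(R3)] If $\gamma$ is a real root and $\beta\neq\gamma$ is a root with $(\beta,\gamma)>0$, then $\beta-\gamma$ is a root.
\end{enumerate}

The reflection in $\eta_{i,j}$ swaps two coordinates.
So $W$ contains all permutations of each $I_i$, and the set of roots is $F$-stable and independent of the numbering.
By (R1) and \eqref{coordinates}, a root of positive rank has all $\beta_a\geq0$, because any slot can be numbered last.
The roots of rank zero are the vectors $v_a-v_{a'}$ with $a\neq a'$ in the same $I_i$.
Adding slots with coordinate zero does not affect whether a vector is a root.

\begin{lemma}\label{sum}
Let $\beta$ and $\gamma$ be positive roots.
If $(\beta,\gamma)<0$, then $\beta+\gamma$ is a root.
If $(\beta,\gamma)>0$ and $\beta\neq\gamma$, then $\beta-\gamma$ is a root.
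\end{lemma}

\begin{proof}
If one of the roots is real, apply (R3) to it or to its negative.
Suppose both are imaginary.
Moving $\beta$ into the fundamental set keeps $\gamma$ positive, so $(\beta,\gamma)\leq0$.
If $(\beta,\gamma)<0$, choose $w\in W$ minimizing the height of the positive vector $w\beta+w\gamma$.
This vector pairs nonpositively with every simple root.
The supports of $w\beta$ and $w\gamma$ are connected, and they meet or are adjacent.
Hence $w\beta+w\gamma$ is in the fundamental set.
\end{proof}

The next identity is familiar from Kac's work on quiver representations \cite{Kac80}.

\begin{lemma}\label{quadratic}
Let $\beta=\sum_lm_l\pi_l$, where $\pi_l\in\Gamma$ and $m_l>0$.
Assume $(\beta,\pi_l)\leq0$ for all $l$ and $(\pi_l,\pi_{l'})\leq0$ for $l\neq l'$.
If $\gamma=\sum_l\rho_lm_l\pi_l$ with $0\leq\rho_l\leq1$, then
\begin{equation}\label{identity}
(\gamma,\beta-\gamma)=\sum_l\rho_l(1-\rho_l)m_l(\beta,\pi_l)+\sum_{l<l'}(\rho_l-\rho_{l'})^2m_lm_{l'}(\pi_l,\pi_{l'}),
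\end{equation}
and every term on the right is nonpositive.
\end{lemma}

\begin{proof}
The left side minus the first sum is $\sum_{l,l'}\rho_l(\rho_l-\rho_{l'})m_lm_{l'}(\pi_l,\pi_{l'})$.
Now combine the terms indexed by $(l,l')$ and $(l',l)$.
\end{proof}

\section{$G_n(Q)$ character theory}\label{chars}

\subsection{The irreducible characters}

Take a set of variables $X_f$ for each $f\in\Phi$.
We identify the space of class functions on all the groups $G_n(Q)$, $n\geq0$, with the tensor product of the complex rings of symmetric functions in the $X_f$.
Under this identification, the indicator function of the class with partitions $\lambda(f)$ is
\begin{equation}\label{indicator}
\prod_{f\in\Phi}Q^{-d(f)b(\lambda(f))}\,\sfP_{\lambda(f)}(X_f;Q^{-d(f)}).
\end{equation}
For $x\in M_m$ with orbit $f$, and for $\theta\in\widehat M_m$, put
\[
\sfp_m(x)=\sfp_{m/d(f)}(X_f),\qquad \hat\sfp_m(\theta)=\sum_{x\in M_m}\theta(x)\sfp_m(x).
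\]
For $\varphi\in\Theta$, define symmetric functions in $Y_\varphi$ by $\sfp_j(Y_\varphi)=\hat\sfp_{jd(\varphi)}(\theta)$, where $\theta$ is any member of $\varphi$.
For a partition-valued function $\ul$ on $\Theta$ with finite support, let
\[
\|\ul\|=\sum_\varphi d(\varphi)|\ul(\varphi)|,\qquad \chi^{\ul}=\prod_\varphi\sfs_{\ul(\varphi)}(Y_\varphi).
\]

\begin{theorem}[Green \cite{Green}; Lusztig--Srinivasan \cite{LS}, Kawanaka \cite{Kawanaka}]\label{green}
Up to sign, the $\chi^{\ul}$ with $\|\ul\|=n$ are the irreducible characters of $G_n(Q)$, each occurring once.
Moreover,
\[
\chi^{\ul}(1)=\prod_{j=1}^n(1-Q^j)\cdot\prod_\varphi H_{\ul(\varphi)}(Q^{d(\varphi)})^{-1}.
\]
\end{theorem}

This formulation is in \cite[Ch.~IV]{Mac} for $\eps=1$ and in Thiem--Vinroot \cite{TV} for $\eps=-1$.
Those sources include a factor $(-1)^{m-1}$ in $\hat\sfp_m$, which only conjugates the partitions and changes signs.
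The sign of $\chi^{\ul}(1)$ can be checked directly: by \cite[III.7]{Mac}, evaluation at the identity is $\prod_{j\leq n}(1-Q^j)$ times the substitution $\hat\sfp_m(\theta)\mapsto1/(1-Q^m)$.
It follows that
\begin{equation}\label{degree}
\frac{\#G_n(Q)}{\chi^{\ul}(1)}=\pm\,Q^{\binom n2}\prod_\varphi H_{\ul(\varphi)}(Q^{d(\varphi)}),
\end{equation}
where the sign depends only on $n$ and $\eps$.

\subsection{Certain class functions}\label{weights}

Let $\beta\in\Gamma$ have nonnegative coordinates.
Define $C_i(\beta)$ to be the class of $\GL_{|\beta|}K$ for which $\lambda(x)'$ is the decreasing rearrangement of $(\beta_{(i,x,j)})_{j}$.
Thus $\overline{C_i(\alpha)}=\overline C_i$.

Each $F$-orbit $o$ of slots is mapped by $\xi$ bijectively onto an orbit $f(o)\in\Phi$.
If $\beta$ is $F$-fixed, write $\beta_o$ for its value on $o$, and define
\[
u_{i,\beta}=\prod_{o\subset I_i}Q^{-d(o)\binom{\beta_o}2}\sfe_{\beta_o}(X_{f(o)}),\qquad
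N_\beta(Q)=\sum_{\substack{A_1,\dots,A_k\in G_{|\beta|}(Q)\\A_1\cdots A_k=1}}\ \prod_iu_{i,\beta}(A_i).
\]
Lemma~\ref{triangular} and \eqref{indicator} give the following.

\begin{corollary}\label{support}
The function $u_{i,\beta}$ equals $1$ on $C_i(\beta)\cap G_{|\beta|}(Q)$ and vanishes outside $\overline{C_i(\beta)}$.
If $Q>0$, it is positive on $\overline{C_i(\beta)}\cap G_{|\beta|}(Q)$.
If the $C_i$ are semisimple, then $N_\alpha(Q)=N(C_1,\dots,C_k)$.
\end{corollary}

We now expand these functions in characters.
For $\theta\in\widehat M_m$, let
\[
\tau_i(m,\theta)=\sum_{a\in I_i,\ F^ma=a}\theta(\xi_a)^{-1}\,z_az_{Fa}\cdots z_{F^{m-1}a}.
\]
This is unchanged when $\theta$ is replaced by $\theta\circ F$.
Choose any extension $\tilde\theta$ of $\theta$ from $M_m$ to $K^\times$, and define the monomial matrix $B_{m,\theta}$ by
\begin{equation}\label{monomial}
B_{m,\theta}\,v_a=\tilde\theta(\xi_a)^{-1}\,z_az_{Fa}\cdots z_{F^{m-1}a}\,v_{F^ma}.
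\end{equation}
It has one diagonal block $B_{m,\theta,i}$ for each $I_i$.
Regarding $\theta$ as an element of $\widehat M_{jm}$ through the norm, we have
\begin{equation}\label{traces}
\tr(B_{m,\theta,i}^{\,j})=\tau_i(jm,\theta).
\end{equation}
For $\varphi\in\Theta$, put $B_\varphi=B_{d(\varphi),\theta}$ for some $\theta\in\varphi$.
The next lemma is our counterpart of Gordon's formula \cite{Gordon} for primary characters on regular semisimple elements.

\begin{lemma}\label{expansion}
Let $z_o=\prod_{a\in o}z_a$.
For each $i$,
\[
\prod_{o\subset I_i}\ \sum_{m\geq0}(-z_o)^m\sfe_m(X_{f(o)})
=\sum_{\ul}\eps^{\|\ul\|}\chi^{\ul}\prod_\varphi\tilde\sfs_{\ul(\varphi)}(B_{\varphi,i};Q^{d(\varphi)}).
\]
\end{lemma}

\begin{proof}
By \eqref{cauchy}, the logarithm of the left side is
\[
-\sum_{o\subset I_i}\sum_{j\geq1}\frac{z_o^j}j\sfp_j(X_{f(o)})
=-\sum_{m\geq1}\frac1m\sum_{a\in I_i,\ F^ma=a}z_a\cdots z_{F^{m-1}a}\,\sfp_m(\xi_a).
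\]
Fourier inversion on $M_m$, together with \eqref{order} and \eqref{traces}, turns this into
\[
\sum_{m\geq1}\frac{\eps^m}{m(1-Q^m)}\sum_{\theta\in\widehat M_m}\hat\sfp_m(\theta)\tau_i(m,\theta)
=\sum_{\varphi\in\Theta}\sum_{j\geq1}\frac{\sfp_j(Y_\varphi)}j\cdot\frac{\eps^{jd(\varphi)}\tr(B_{\varphi,i}^{\,j})}{1-Q^{jd(\varphi)}}.
\]
Exponentiate, and apply the second identity in \eqref{cauchy} for each $\varphi$.
\end{proof}

\subsection{The generic character sum}

For a block diagonal matrix $B$ with blocks $B_i$ indexed by $I_i$, consider the formal series
\[
\Omega(B;t)=\sum_\lambda t^{|\lambda|}H_\lambda(t)^{k-2}\prod_{i=1}^k\tilde\sfs_\lambda(B_i;t).
\]
It is symmetric in the eigenvalues of each block.
Its plethystic logarithm $L$ is defined by
\begin{equation}\label{log}
\log\Omega(B;t)=\sum_{r\geq1}\frac1rL(B^r;t^r).
\end{equation}
For $B=\operatorname{diag}(x_a)$, write $L(B;t)=\sum_\beta L_\beta(t)x^\beta$.
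The sum is over the nonzero $\beta\in\Gamma$ with nonnegative coordinates.

\begin{theorem}[Hausel--Letellier--Rodriguez-Villegas \cite{HLRV1,HLRV2}, Crawley-Boevey \cite{CB}]\label{generic}
We have
\[
L_\beta(t)=\frac{t^{T(\beta)}E_\beta(t)}{(1-t)^2}\qquad\text{with }E_\beta\in\Z[t].
\]
If $\beta$ is a root, then $E_\beta(0)=1$.
Otherwise, $E_\beta=0$.
\end{theorem}

Here is how this statement is assembled from the sources.
Our $\Omega$ is the genus zero series $\Omega(\sqrt t,1/\sqrt t)$ of \cite{HLRV1}.
By \cite[Thm.~1.2.3]{HLRV1}, $E_\beta$ is the $E$-polynomial of the complex character variety of generic semisimple classes with multiplicities $\beta$.
That variety is nonempty exactly when $\beta$ is a root \cite{CB}.
It is then smooth of dimension $2-2T(\beta)$ \cite{HLRV1} and connected \cite[Thm.~1.1.1]{HLRV2}, so $E_\beta$ is monic of that degree.
Finally, $E_\beta(t)=t^{2-2T(\beta)}E_\beta(1/t)$ by \cite[Cor.~1.2.4]{HLRV1}.

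\begin{example}
Let $k=4$, and let $\beta$ have coordinates $(1,1)$ on each $I_i$, so that $T(\beta)=0$.
The definitions give
\[
L_\beta(t)=\frac{(1+t^2)(1+t)^2-8t^2}{(1-t)^4}=\frac{1+4t+t^2}{(1-t)^2}.
\]
\end{example}

We must evaluate $L$ on the matrices \eqref{monomial}, which are not diagonal, so we pass to Schur functions.
Call a nonzero $\mu\in\Gamma$ \emph{dominant} if its coordinates on each $I_i$, in the chosen numbering, form a partition $\mu^i$.
Order such vectors by dominance in each component.
Let $S_\mu$ be the tensor product of the irreducible polynomial representations of the groups $\GL(\mathbb Q^{I_i})$ with highest weights $\mu^i$.
Its weight space $S_\mu[\gamma]$ is zero unless $\mu\geq\gamma^+$, where $\gamma^+$ is the dominant rearrangement of $\gamma$.
It is a line if $\mu=\gamma^+$.
Define $c_\mu(t)$ by
\begin{equation}\label{schur}
(1-t)L(B;t)=\sum_\mu c_\mu(t)\tr(B\mid S_\mu).
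\end{equation}

\begin{lemma}\label{lowest}
If $\mu$ is a root, then $c_\mu(t)\in t^{T(\mu)}(1+t\Z[[t]])$.
If $\mu$ is not a root, then $c_\nu=0$ for all $\nu\geq\mu$.
Also, $T(\nu)>T(\mu)$ whenever $\nu>\mu$.
\end{lemma}

\begin{proof}
If $\nu>\mu$, one can pass from $\nu$ to $\mu$ by steps $\gamma\mapsto\gamma-(v_a-v_{a'})$, where $a$ and $a'$ lie in the same $I_i$ and $\gamma_a\geq\gamma_{a'}+2$.
Each step lowers $T$.
By (R3), each step takes roots to roots.
The Kostka matrix is unitriangular, so $c_\mu/(1-t)$ equals $L_\mu$ plus an integer combination of the $L_\nu$ with $\nu>\mu$.
The claims now follow from Theorem~\ref{generic}.
\end{proof}

\section{Proofs of main results}\label{proofs}

\subsection{Main tool}

\begin{proof}[Proof of Theorem~\ref{tool}]
Consider the power series
\[
Z=\prod_{\varphi\in\Theta}\Omega(B_\varphi;Q^{d(\varphi)})
\]
in the variables $z_a$.
Only finitely many factors contribute to any given degree.
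Every monomial that occurs is $z^\beta$ for some $F$-fixed $\beta\in\Gamma$.

Fix an $F$-fixed $\beta$ of rank $n$ with nonnegative coordinates.
By Lemma~\ref{expansion}, the coefficient of $\chi^{\ul}$ in $u_{i,\beta}$ is $\pm Q^{-\sum_{a\in I_i}\binom{\beta_a}2}$ times the coefficient of $\prod_{a\in I_i}z_a^{\beta_a}$ in $\prod_\varphi\tilde\sfs_{\ul(\varphi)}(B_{\varphi,i};Q^{d(\varphi)})$.
The sign is the same for all $\ul$ with $\|\ul\|=n$.
Theorem~\ref{frob} and \eqref{degree} then give
\[
\frac{N_\beta(Q)}{\#G_n(Q)}=\pm\,Q^{(k-2)\binom n2-\sum_{a\in I}\binom{\beta_a}2-n}\,[z^\beta]Z.
\]
Since $\sum_a\beta_a=kn$, the exponent equals $-T(\beta)$.
So $Z$ is the left side of \eqref{product}.

Next we take logarithms.
By \eqref{traces}, corresponding blocks of $B_{d,\theta}^r$ and $B_{rd,\theta}$ have the same power traces.
Hence \eqref{log} yields
\begin{equation}\label{logZ}
\log Z=\sum_{\varphi}\sum_{r\geq1}\frac1rL(B_\varphi^r;Q^{rd(\varphi)})
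=\sum_{m\geq1}\frac1m\sum_{\theta\in\widehat M_m}L(B_{m,\theta};Q^m).
\end{equation}
Let $F$ also denote the permutation matrix $v_a\mapsto v_{Fa}$.
By \eqref{monomial}, $B_{m,\theta}$ maps $S_\mu[\gamma]$ to $S_\mu[F^m\gamma]$, and
\[
\tr(B_{m,\theta}\mid S_\mu)=\sum_{F^m\gamma=\gamma}\theta(\xi^\gamma)^{-1}\,z^{\gamma+F\gamma+\dots+F^{m-1}\gamma}\,\tr(F^m\mid S_\mu[\gamma]).
\]
Note that $\xi^\gamma\in M_m$ whenever $F^m\gamma=\gamma$.
Summing over $\theta$ removes the terms with $\xi^\gamma\neq1$ and multiplies the others by $\#M_m$.
By \eqref{order}, \eqref{schur}, and \eqref{logZ},
\begin{equation}\label{summed}
\log Z=-\sum_{m\geq1}\frac{\eps^m}m\sum_{\substack{F^m\gamma=\gamma\\ \xi^\gamma=1}}z^{\gamma+\dots+F^{m-1}\gamma}\sum_{\mu\geq\gamma^+}c_\mu(Q^m)\tr(F^m\mid S_\mu[\gamma]).
\end{equation}
By Lemma~\ref{lowest}, only roots $\gamma$ contribute, and these are admissible.

Fix an $F$-orbit $O$ of admissible roots, say of size $r$, and fix $\gamma\in O$.
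Put $z_O=\prod_{\gamma'\in O}z^{\gamma'}$.
The members of $O$ appear in \eqref{summed} when $m=rj$, and all $r$ of them contribute equally.
Write $c_\mu(t)=\sum_ec_{\mu,e}t^e$.
The $c_{\mu,e}$ are integers and $(1-t)c_\mu(t)$ is a Laurent polynomial, so this series converges $p$-adically to $c_\mu(Q^m)$ at $t=Q^m$.
The contribution of $O$ to \eqref{summed} is therefore
\[
-\sum_{\mu,e}c_{\mu,e}\sum_{j\geq1}\frac{(\eps^rQ^{re}z_O)^j}{j}\tr(F^{rj}\mid S_\mu[\gamma]).
\]
In terms of $y=q^{rT(\gamma)}z_O$, its exponential is
\begin{equation}\label{Psi}
\Psi_O(y)=\prod_{\mu\geq\gamma^+}\ \prod_{e\geq T(\mu)}\det\Big(1-\eps^{r(e+1)}q^{r(e-T(\gamma))}\,y\,F^r\ \Big|\ S_\mu[\gamma]\Big)^{c_{\mu,e}}.
\end{equation}

The operator $F^r$ has finite order on the rational vector space $S_\mu[\gamma]$, so its characteristic polynomial has integer coefficients.
Thus the factor indexed by $(\mu,e)$ lies in $1+q^{r(e-T(\gamma))}y\,\Z[[y]]$.
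There are finitely many $\mu$, so the product converges in $\Z_p[[y]]$.
By Lemma~\ref{lowest}, we have $e>T(\gamma)$ in every factor except the one with $\mu=\gamma^+$ and $e=T(\gamma)$.
In that factor, $c_{\mu,e}=1$ and $S_\mu[\gamma]$ is a line, so the factor equals $1\pm y$.
Hence $\Psi_O(y)\in1\pm y+qy\,\Z_p[[y]]$.
\end{proof}

\begin{corollary}[to Thm.~\ref{tool}]\label{unit}
If $\beta$ is an $F$-fixed tight admissible root, then
\[
N_\beta(Q)/\#G_{|\beta|}(Q)\in\pm1+q\Z_p.
\]
In particular, there exist $A_i\in\overline{C_i(\beta)}\cap G_{|\beta|}(Q)$ with $A_1\cdots A_k=1$.
\end{corollary}

\begin{proof}
The coefficient of $z^\beta$ on the right side of \eqref{product} has one term for each $F$-invariant multiset $\{\beta_j\}$ of admissible roots with sum $\beta$.
That term lies in $q^{\sum_jT(\beta_j)}\Z_p$.
The multiset $\{\beta\}$ contributes an element of $q^{T(\beta)}(\pm1+q\Z_p)$.
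By tightness, all other terms lie in $q^{T(\beta)+1}\Z_p$.
This proves the congruence.
In particular $N_\beta(Q)\neq0$, and Corollary~\ref{support} gives the last claim.
\end{proof}

The set $I$ is also stable under $F^r$, which is the map attached to $Q^r$.
So Theorem~\ref{tool} and Corollary~\ref{unit} hold with $(F^r,Q^r)$ in place of $(F,Q)$ for every $r\geq1$.

\subsection{Proof of first main result}

A given expression of $\alpha$ as a sum of admissible roots need not be preserved by $F$, and its terms need not be tight.
We repair both defects with a version of Crawley-Boevey's canonical decomposition \cite{CBdec}; see also \cite{ST}.

Number the slots so that $(i,x,j)$ precedes $(i,x,j')$ when $j<j'$.
Let $R$ be the set of positive roots $\gamma$ with $\xi^\gamma=1$.
It consists of the admissible roots and the vectors
\begin{equation}\label{rankzero}
v_{(i,x,j')}-v_{(i,x,j)},\qquad j<j'.
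\end{equation}
In particular, $R$ is $F$-stable.

\begin{lemma}\label{decomposition}
Let $\beta$ be an $F$-fixed sum of elements of $R$.
Then $\beta$ is the sum of an $F$-invariant multiset of elements of $R$ whose members of positive rank are all tight.
\end{lemma}

\begin{proof}
Call an element of $R$ an \emph{atom} if it is not a sum of two or more elements of $R$.
Every element of $R$ is a sum of atoms, $F$ permutes the atoms, and atoms of positive rank are tight.
Distinct atoms satisfy $(\pi,\pi')\leq0$, since otherwise Lemma~\ref{sum} would put $\pi-\pi'$ or $\pi'-\pi$ in $R$.
We induct on the height of $\beta$, the case $\beta=0$ being trivial.

Suppose first that $(\beta,\pi)>0$ for some atom $\pi$.
The same then holds for every atom in the $F$-orbit of $\pi$.
Each of these atoms must occur in any expression of $\beta$ as a sum of atoms.
Subtract the orbit from $\beta$ and apply the inductive hypothesis.

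Suppose now that $(\beta,\pi)\leq0$ for every atom $\pi$.
Among the finitely many expressions $\beta=\sigma_1+\dots+\sigma_s$ with $\sigma_j\in R$, call one \emph{optimal} if $\sum_jT(\sigma_j)$ is minimal and, subject to that, $s$ is maximal.
In an optimal expression, every term of positive rank is tight.
Since $F$ carries optimal expressions to optimal expressions, it suffices to show that there is only one, up to order.

Fix an optimal expression.
If $(\sigma_j,\sigma_l)<0$ for some $j\neq l$, then $\sigma_j+\sigma_l\in R$ by Lemma~\ref{sum}, and merging the two terms lowers $\sum_jT(\sigma_j)$.
So $(\sigma_j,\sigma_l)\geq0$ for $j\neq l$.
On the other hand, we may write each term as a sum of atoms and apply Lemma~\ref{quadratic} to the distinct atoms that occur.
This gives $(\sigma_j,\beta-\sigma_j)\leq0$.
Therefore the $\sigma_j$ are pairwise orthogonal, and $(\sigma_j,\sigma_j)=(\beta,\sigma_j)\leq0$.
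Each $\sigma_j$ is thus a positive imaginary root.

By (R2), every $W$-image of $\beta$ is positive.
Choose $w\in W$, depending only on $\beta$, such that $w\beta$ has minimal height.
Then $(w\beta,\eta)\leq0$ for every simple root $\eta$.
Write $w\beta=\sum_D\beta_D$, where $D$ runs over the connected components of its support.
Apply Lemma~\ref{quadratic} to $w\beta$ and $w\sigma_j$, this time using simple roots.
The left side of \eqref{identity} is zero, so every term on the right vanishes.
The second sum shows that $\rho_l$ is constant on each component.
As $w\sigma_j$ has connected support, $w\sigma_j=\rho\beta_D$ for one component $D$ and some $0<\rho\leq1$.
The first sum shows that $\rho=1$ unless $(\beta_D,\beta_D)=0$.

If $(\beta_D,\beta_D)\neq0$, then $D$ accounts for exactly one term, namely $w^{-1}\beta_D$.
If $(\beta_D,\beta_D)=0$, let $\delta$ be the primitive vector of $\Gamma$ on the ray through $w^{-1}\beta_D$.
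Every positive multiple of $w\delta$ is in the fundamental set.
So every positive multiple of $\delta$ is a positive imaginary root with $T=0$.
The admissible ones are the multiples of $\ell\delta$, where $\ell$ is the order of $\xi^\delta$, and only $\ell\delta$ can be tight.
Hence all terms belonging to $D$ equal $\ell\delta$, and their number is determined by $\beta_D$.
This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (a) implies (b).

Assume (b).
Choose an even $r$ such that $F^r$ fixes the matrices in a solution.
Since $Q^r>0$, Corollary~\ref{support} gives $N_\alpha(Q^r)>0$.
Thus $z^\alpha$ occurs on the right side of \eqref{product} for $Q^r$, and (c) follows.

Assume (c), and apply Lemma~\ref{decomposition} to $\alpha$.
Split the members of positive rank into $F$-orbits, and consider one orbit $\{\sigma,F\sigma,\dots,F^{r-1}\sigma\}$ of size $r$.
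By Corollary~\ref{unit} for $Q^r$, there exist $Y_i\in\overline{C_i(\sigma)}\cap G_{|\sigma|}(Q^r)$ with $Y_1\cdots Y_k=1$.
For each $l$, the matrices $F^l(Y_i)\in\overline{C_i(F^l\sigma)}$ also have product $1$.

Let $A'_i\in\GL_nK$ be the block diagonal sum of $Y_i,F(Y_i),\dots,F^{r-1}(Y_i)$ over all the orbits.
Then $A'_1\cdots A'_k=1$.
Moreover, $F(A'_i)=P^{-1}A'_iP$ for a permutation matrix $P$ that does not depend on $i$.
By Lang's theorem, $P=g^{-1}F(g)$ for some $g\in\GL_nK$.
The matrices $A_i=gA'_ig^{-1}$ then lie in $G_n(Q)$ and have product $1$.

It remains to check that $A_i\in\overline C_i$.
By \eqref{closure}, any $Y\in\overline{C_i(\sigma)}$ satisfies
\[
\dim\ker(Y-x)^j\geq\sum_{l\leq j}\sigma_{(i,x,l)},
\]
where coordinates outside $I$ are read as zero.
For a vector of the form \eqref{rankzero}, the corresponding partial sums are at most $0$.
Adding over the whole multiset gives $\dim\ker(A_i-x)^j\geq\sum_{l\leq j}\alpha_{(i,x,l)}$ for all $x$ and $j$.
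By \eqref{closure}, this proves (a).
\end{proof}

For the two corollaries, we adjoin the class $C_{k+1}$ of $c^{-1}$, where $c$ is the element to be factored.
The determinant condition then says that $\xi^\alpha=1$.

\begin{proof}[Proof of Corollary~\ref{twon}]
Number the slots so that $\alpha$ is dominant.
Then
\begin{equation}\label{fundamental}
(\alpha,\eta_{i,j})\leq0,\qquad(\alpha,\eta_0)=2n-\sum_i\supp C_i,
\end{equation}
and the support of $\alpha$ is the whole star.
So $\alpha$ is in the fundamental set.
It is therefore an admissible root, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{elliptic}]
Simpson \cite{Simpson} proved the following for complex classes with generic eigenvalues, one of which has $n$ distinct eigenvalues (see also \cite{Kostov}).
A solution exists if and only if the dimensions of the classes sum to at least $2n^2-2$ and, after omitting any one class, the values of $\supp$ sum to at least $n$.
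By Theorem~\ref{cb}, these conditions hold exactly when the vector of multiplicities is a root.
For our $k+1$ classes, they reduce to the two inequalities in \eqref{simpson}.
Indeed, $\dim C_{k+1}=n^2-n$, $\supp C_{k+1}=n-1$, and the first inequality forces at least two of $C_1,\dots,C_k$ to be noncentral.
Thus \eqref{simpson} holds if and only if $\alpha$ is an admissible root.
Sufficiency follows from Theorem~\ref{main}.

For necessity, suppose $c\in C_1\cdots C_k$ is regular elliptic.
The classes are semisimple, so $R$ consists of admissible roots only.
By Theorem~\ref{main} and Lemma~\ref{decomposition}, $\alpha$ is the sum of an $F$-invariant multiset of admissible roots.
Since $F$ is transitive on $I_{k+1}$, each orbit in this multiset contributes at least $1$ to every coordinate in $I_{k+1}$.
Those coordinates of $\alpha$ equal $1$, so the multiset is a single orbit, say of size $r$.
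Then $r$ divides $\sum_{a\in o}\alpha_a$ for every $F$-orbit $o$ of slots.
These sums are the dimensions of the primary components.
Hence $r=1$, and $\alpha$ is an admissible root.
\end{proof}

\subsection{Proof of second main result}

\begin{proof}[Proof of Theorem~\ref{congruence}]
The congruence follows from Corollaries~\ref{support} and \ref{unit}.
Now suppose $\prod_i\det C_i=1$ and $\sum_i\supp C_i>2n$.
Number the slots so that $\alpha$ is dominant.
By \eqref{fundamental}, $\alpha$ is an admissible root in the fundamental set, and $(\alpha,\eta_0)<0$.

Let $\alpha=\sum_j\beta_j$ be a sum of at least two admissible roots.
Apply Lemma~\ref{quadratic} to $\alpha$ and $\beta_j$, using simple roots.
The ratio attached to $\eta_0$ is $|\beta_j|/n$, which lies strictly between $0$ and $1$.
Hence $(\beta_j,\alpha-\beta_j)<0$, and
\[
T(\alpha)-\sum_jT(\beta_j)=\frac12\sum_j(\beta_j,\alpha-\beta_j)<0.
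\]
So $\alpha$ is tight.
\end{proof}

\begin{example}
In $\GL_2\F_3$, let each $C_i$ be the class with characteristic polynomial $z^2+1$.
It consists of the six elements of order $4$ in a quaternion subgroup.
Counting first in the quotient by $\{\pm1\}$ gives $N(C_1,\dots,C_k)=2^{k-3}(3^k+3(-1)^k)$.
The group has order $48$, so
\[
\frac{N(C_1,\dots,C_k)}{\#\GL_2\F_3}=2^{k-7}\big(3^{k-1}+(-1)^k\big)\equiv-1\pmod{3\Z_3}\qquad\text{for }k\geq2.
\]
This agrees with Theorem~\ref{congruence}.
\end{example}

\section{Further work}\label{further}

\subsection{Limits of the main results}\label{limits}

\begin{example}\label{sharp}
Let $q$ be odd and $n=2m\geq4$.
Let $C_1=C_2$ be the class of $\operatorname{diag}(I_m,-I_m)$ in $\GL_n\F_q$.
Let $C_3$ be a class of determinant $1$ whose characteristic polynomial has an irreducible factor of degree $n-1$.
Then $\sum_i\supp C_i=2n-1$.
A product of two involutions is conjugate to its inverse.
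An element of $C_3$ is not, because the roots of an irreducible polynomial of odd degree greater than $1$ are not closed under inversion.
So $1\notin C_1C_2C_3$, and the bound in Corollary~\ref{twon} is sharp.
\end{example}

\begin{example}\label{exact}
The closures in Theorem~\ref{main} cannot be replaced by the classes themselves.
In $\GL_2\F_q$, let $C_1$ be regular elliptic, let $C_2=C_1^{-1}$, and let $C_3$ be the class of transvections.
Over $K$, there is an upper triangular solution.
A solution over $\F_q$ would give $A\in C_1$ and a transvection $1+v\phi$, with $\phi(v)=0$, such that $A$ and $A(1+v\phi)$ have the same trace.
Then $\phi(Av)=0$, so $v$ is an eigenvector of $A$ over $\F_q$, which is impossible.
\end{example}

\begin{example}\label{irreducible}
Let each of $C_1,\dots,C_4$ be the class of elements of order $3$ in $\GL_2\F_2$.
Over $K$, there are irreducible solutions of the form $(A,A^{-1},B,B^{-1})$.
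Over $\F_2$, every solution lies in a cyclic group, so none is absolutely irreducible.
\end{example}

\begin{example}
The additive analogue of Theorem~\ref{main} is false.
Consider $A_1+A_2+A_3+A_4=0$, where $A_1,A_2,A_3$ have characteristic polynomial $z^2+z+1$ and $A_4$ has characteristic polynomial $z^2+z$.
Over $\F_2$, the first three matrices lie in one copy of $\F_4$ and the fourth does not, so there is no solution.
Over $\F_4=\F_2(\omega)$, the two sums
\[
\begin{bmatrix}\omega&1\\0&\omega^2\end{bmatrix}+\begin{bmatrix}\omega&0\\1&\omega^2\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}\omega&1\\0&\omega^2\end{bmatrix}+\begin{bmatrix}0&0\\ \omega&1\end{bmatrix}
\]
are nonscalar with characteristic polynomial $z^2+1$.
They are therefore conjugate, which yields a solution.
\end{example}

\subsection{Open problems}

Examples~\ref{exact} and \ref{irreducible} show that the next two problems have arithmetic obstructions which are absent from Theorem~\ref{main}.

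\begin{problem}
Decide when $1\in C_1\cdots C_k$ for nonsemisimple classes of $G_n(Q)$, without passing to closures.
\end{problem}

\begin{problem}
Classify the tuples of semisimple classes that have an irreducible solution over $K$ but no absolutely irreducible solution in $G_n(Q)$.
\end{problem}

Gow's theorem holds in every Lie type, whereas our product formula relies on the character theory of type $A$.

\begin{problem}
For which other simply connected groups over $\F_q$ does a factorization of the identity into prescribed semisimple classes over $K$ guarantee one over $\F_q$?
\end{problem}

\end{document}
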